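\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\des{\mathsf{des}}
\def\run{\mathsf{run}}
\def\sh{\mathsf{sh}}
\def\rk{\mathsf{rk}}
\def\wt{\mathsf{wt}}
\def\hgt{\mathsf{ht}}
\def\W{\mathsf{W}}
\def\HH{\mathsf{H}}
\def\w{\mathsf{w}}
\def\s{\mathbf{s}}
\def\I{\mathcal{I}}
\def\G{\mathcal{G}}

\begin{document}

\begin{center}
{\Large\bf The $\gamma$-coefficients of Eulerian polynomials\\[4pt]
on involutions via shifted tableaux}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip0.1in
\noindent{\bf Abstract.}
In 2006, Guo and Zeng conjectured that the descent polynomial of involutions is
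$\gamma$-positive and asked what its $\gamma$-coefficients $a_{n,k}$ count. Wang
proved the conjecture by a computer-assisted induction, which left the question
open. We answer it by showing that $a_{n,k}$ counts pairs formed by a shifted
tableau and a family of nonintersecting lattice paths. The proof has three
ingredients:
\begin{itemize}
\item a Littlewood-type identity that expresses the descent enumerator of
involutions through Schur $P$-functions;
\item a lattice path model for a binomial transform of the coefficients in this
identity;
\item a family of operators that insert cells into shifted shapes and carry the
identity over to the $\gamma$-basis.
\end{itemize}
The same objects give an interpretation of the $\gamma$-coefficients for
involutions of type $B$. We also strengthen Wang's theorem: $\gamma$-positivity
persists when the Durfee square of the Robinson--Schensted shape is prescribed.

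\section{Introduction}

Write $\mathfrak S_n$ for the symmetric group on $[n]=\{1,\ldots,n\}$. A
{\em descent} of $\pi=\pi_1\cdots\pi_n\in\mathfrak S_n$ is an index $i<n$ with
$\pi_i>\pi_{i+1}$, and $\des(\pi)$ is the number of descents. A polynomial is
{\em $\gamma$-positive} if it has the form $\sum_k\gamma_kt^k(1+t)^{d-2k}$ with
all $\gamma_k\ge0$. Foata and Sch\"utzenberger \cite{FS70} discovered that the
Eulerian polynomial $\sum_{\pi\in\mathfrak S_n}t^{\des(\pi)}$ has this property,
and that its $\gamma$-coefficients count permutations without double descents.
Foata and Strehl \cite{FS74} explained this by a group action. We refer to
Athanasiadis \cite{Ath} for the many later developments.

Let $\I_n$ be the set of involutions in $\mathfrak S_n$, and put
$$
I_n(t)=\sum_{\pi\in\I_n}t^{\des(\pi)},\qquad I_0(t)=1.
$$
D\'esarm\'enien and Foata \cite{DF} and Gessel and Reutenauer \cite{GR} showed that
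\begin{equation}\label{eq-gf-A}
\sum_{n\ge0}\frac{I_n(t)\,u^n}{(1-t)^{n+1}}=\sum_{m\ge0}t^mF_{m+1}(u),
\qquad\text{where}\quad
F_N(u)=\frac1{(1-u)^N(1-u^2)^{\binom N2}}.
\end{equation}
The polynomial $I_n(t)$ is palindromic by a result of Strehl \cite{Str}. Hence
there are unique integers $a_{n,k}$ such that
\begin{equation}\label{eq-a}
I_n(t)=\sum_{k=0}^{\lfloor(n-1)/2\rfloor}a_{n,k}\,t^k(1+t)^{n-1-2k}.
\end{equation}
Their first values \cite{GZ} are
$$
\begin{array}{c|ccccccccccc}
k\backslash n&1&2&3&4&5&6&7&8&9&10&11\\\hline
0&1&1&1&1&1&1&1&1&1&1&1\\
1&&&0&1&2&4&6&9&12&16&20\\
2&&&&&2&6&18&39&79&141&239\\
3&&&&&&&0&18&78&272&722\\
4&&&&&&&&&20&124&668\\
5&&&&&&&&&&&32
\end{array}
$$
Guo and Zeng \cite{GZ} proved that $I_n(t)$ is unimodal and conjectured that
$a_{n,k}\ge0$. Real-rootedness is of no help here, since $I_n(t)$ is not even
log-concave in general \cite{BBS}. The conjecture was confirmed by Wang.

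\begin{theorem}[Wang \cite{Wang}]\label{thm-Wang}
For $n\ge1$, the polynomial $I_n(t)$ is $\gamma$-positive.
\end{theorem}

Wang's proof estimates the terms of a recurrence for $na_{n,k}$, some of which are
negative, and relies on a computer check of the initial cases. It does not say what
the numbers $a_{n,k}$ count, and Wang restated the following question.

\begin{problem}[{\cite[Section 4]{GZ}}, {\cite[Problem 5.1]{Wang}}]\label{prob}
Find a combinatorial interpretation of $a_{n,k}$.
\end{problem}

There is a parallel story in type $B$. For a signed permutation $\pi$ of $[n]$,
let $\des_B(\pi)$ count the indices $0\le i<n$ with $\pi_i>\pi_{i+1}$, where
$\pi_0=0$. Let $I_n^B(t)$ be the sum of $t^{\des_B(\pi)}$ over the involutions of
the hyperoctahedral group. Then
\begin{equation}\label{eq-gf-B}
\sum_{n\ge0}\frac{I^B_n(t)\,u^n}{(1-t)^{n+1}}
=\sum_{m\ge0}\frac{t^m}{(1-u)^{2m+1}(1-u^2)^{m^2}}
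=\sum_{m\ge0}t^mF_{m+1}(u)F_m(u).
\end{equation}
This series was found by Moustakas \cite{Mou}, who used another order on the signed
letters; see \cite[Theorem 1.1]{Zeng} for the present order. Cao and Liu \cite{CL}
proved that
\begin{equation}\label{eq-b}
I_n^B(t)=\sum_{k=0}^{\lfloor n/2\rfloor}b_{n,k}\,t^k(1+t)^{n-2k}
\end{equation}
with $b_{n,k}\ge0$. Recently Zeng \cite{Zeng} refined this by the number of fixed
positions, and expressed the coefficients positively in terms of their
fixed-point-free analogues.

In this paper we solve Problem~\ref{prob}, which also yields a proof of
Theorem~\ref{thm-Wang} without estimates or machine computation. We then interpret
$b_{n,k}$ in the same terms, and refine Theorem~\ref{thm-Wang} by the Durfee square
of the Robinson--Schensted shape. The proofs use generating functions rather than
an action on $\I_n$. We do not address the $q$-analogue of Theorem~\ref{thm-Wang}
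conjectured by Dilks \cite{Dilks}.

\section{Main results}

This section introduces the objects that we count and states the three theorems.

For a strict partition $\mu=(\mu_1>\cdots>\mu_r>0)$, write $\ell(\mu)=r$ and
$|\mu|=\sum_i\mu_i$. The {\em shifted diagram} of $\mu$ consists of the cells
$(i,j)$ with $1\le i\le r$ and $i\le j<i+\mu_i$. The cell $(i,j)$ lies on
{\em diagonal} $j-i$. A {\em run} of a word over a totally ordered alphabet is a
maximal strictly decreasing factor.

\begin{definition}[Admissible tableaux]
Let $\mu$ be a strict partition of $m+1$. Fill its shifted diagram bijectively with
$0,1,\ldots,m$ so that rows and columns increase, and let $d_j$ be the diagonal
containing $j$. The filling $T$ is an {\em admissible tableau} if every run of the
word $d_1d_2\cdots d_m$ has length at least two. We write $\sh(T)=\mu$, and
$\run(T)$ for the number of runs.
\end{definition}

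There are four admissible tableaux with at most two runs:
$$
T_0=\begin{matrix}0\end{matrix}\,,\qquad
T_1=\begin{matrix}0&1\\&2\end{matrix}\,,\qquad
T_2=\begin{matrix}0&1&3\\&2&4\end{matrix}\,,\qquad
T_3=\begin{matrix}0&1&3\\&2&4\\&&5\end{matrix}\,.
$$
Their words are the empty word, $10$, $10\,21$ and $10\,210$.

\begin{definition}[Strands]
A {\em strand} of {\em order} $a\ge1$ is a triple $s=(\sigma,\epsilon,\kappa)$ of
words $\sigma\in\{+1,-1\}^{2a-1}$, $\epsilon\in\{0,1\}^a$ and
$\kappa\in\{1,2,\ldots\}^a$ such that
\begin{itemize}
\item $\kappa_2,\ldots,\kappa_a$ are even;
\item if $\epsilon_1=1$ then $\kappa_1$ is even, and if $\epsilon_1=0$ then
$\sigma_1=+1$.
\end{itemize}
Its {\em size} is $|s|=\sum_j\kappa_j$ and its {\em height} is
$\hgt(s)=a+\sum_j\epsilon_j$.
\end{definition}

Note that
\begin{equation}\label{eq-excess}
|s|-\hgt(s)=\sum_{j=1}^a(\kappa_j-1-\epsilon_j),
\end{equation}
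and that every summand is nonnegative. A strand determines two lattice paths ending
on the vertical axis, with vertex sets
\begin{align*}
\W(s)&=\{(j-2a+1,\ |\sigma_1+\cdots+\sigma_j|)\mid 0\le j\le 2a-1\},\\
\HH(s)&=\{(j-a,\ a+\epsilon_1+\cdots+\epsilon_j)\mid 0\le j\le a\}.
\end{align*}

\begin{definition}[Bundles]
A {\em bundle} is a finite set $\s$ of strands such that
$\W(s)\cap\W(s')=\varnothing$ and $\HH(s)\cap\HH(s')=\varnothing$ for all distinct
$s,s'\in\s$. Its {\em size} $|\s|$ is the sum of the sizes of its strands. Since
$\HH(s)$ ends at $(0,\hgt(s))$, the heights of the strands are distinct. They form
a strict partition, denoted by $\sh(\s)$.
\end{definition}

Let $\G_{n,k}$ be the set of pairs $(T,\s)$ of an admissible tableau and a bundle
with
$$
\sh(T)=\sh(\s),\qquad \run(T)=k,\qquad |\s|=n.
$$
Our first theorem solves Problem~\ref{prob}.

\begin{theorem}\label{thm-A}
For $n\ge1$ and $0\le k\le\lfloor(n-1)/2\rfloor$, we have $a_{n,k}=|\G_{n,k}|$.
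\end{theorem}

\begin{example}
We have $I_6(t)=(1+t)^5+4t(1+t)^3+6t^2(1+t)$. The set $\G_{6,0}$ consists of $T_0$
with the single strand $(+,0,6)$. In $\G_{6,1}$, the tableau $T_1$ is paired with
the four bundles
$$
\{({+}{+}{+},00,\kappa_1\kappa_2),\ (+,0,\kappa')\},\qquad
(\kappa_1\kappa_2,\kappa')=(12,3),\ (22,2),\ (32,1),\ (14,1).
$$
In $\G_{6,2}$, the tableau $T_2$ is paired with the six bundles made of one of
$$
({+}{+}{+},01,22),\qquad({+}{+}{+},10,22),\qquad({-}{-}{-},10,22)
$$
and one of $(\pm,1,2)$.

The theorem also explains why $a_{7,3}=0$. A pair in $\G_{7,3}$ would have shape
$(4,3)$ or $(4,2,1)$, so each strand would satisfy $|s|=\hgt(s)$. By
\eqref{eq-excess}, such a strand has order $\lceil\hgt(s)/2\rceil$. Two strands
would then have the same order, and their paths would start at the same point.
\end{example}

For type $B$ we use two shifted diagrams.

\begin{definition}[Admissible tableaux of type $B$]
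Let $\mu,\mu'$ be strict partitions, possibly empty. Put $0$ in the cell $(1,1)$ of
neither diagram, of the first diagram only, or of both diagrams. Fill the other
cells bijectively with $1,\ldots,m$ so that rows and columns increase. Let $d_j=d$
(resp., $d_j=d'$) if $j$ lies on diagonal $d$ of the first (resp., second) diagram,
and order these letters by $0<0'<1<1'<\cdots$. The filling $T$ is an
{\em admissible tableau of type $B$} if every run of $d_1\cdots d_m$ has length at
least two. We write $\sh(T)=(\mu,\mu')$. The {\em weight} $\wt(T)$ is the number of
runs, increased by one if $T$ contains two zeros.
\end{definition}

Let $\G^B_{n,k}$ be the set of triples $(T,\s,\s')$ of an admissible tableau of
type $B$ and two bundles with $\sh(T)=(\sh(\s),\sh(\s'))$, $\wt(T)=k$ and
$|\s|+|\s'|=n$.

\begin{theorem}\label{thm-B}
For $n\ge1$ and $0\le k\le\lfloor n/2\rfloor$, we have $b_{n,k}=|\G^B_{n,k}|$.
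\end{theorem}

\begin{example}
We have $I_3^B(t)=(1+t)^3+6t(1+t)$. There are two tableaux of weight $1$ and shape
$((1),(1))$, and each of them occurs in two triples of $\G^B_{3,1}$. The other two
triples consist of the tableau of shape $((2),(1))$ with word $10'$, the bundle
$\{(\pm,1,2)\}$ and the bundle $\{(+,0,1)\}$.
\end{example}

Our last theorem identifies the meaning of the number of strands. The {\em rank}
$\rk(\lambda)$ of a partition is the side of its Durfee square, that is, the number
of $i$ with $\lambda_i\ge i$. For $\pi\in\I_n$, let $\rk(\pi)$ be the rank of its
Robinson--Schensted shape. Let $\G_{n,k,r}$ be the set of pairs in $\G_{n,k}$ with
exactly $r$ strands.

\begin{theorem}\label{thm-rank}
For $n,r\ge1$, we have
$$
\sum_{\substack{\pi\in\I_n\\ \rk(\pi)=r}}t^{\des(\pi)}
=\sum_{k=0}^{\lfloor(n-1)/2\rfloor}|\G_{n,k,r}|\;t^k(1+t)^{n-1-2k}.
$$
In particular, the left-hand side is $\gamma$-positive.
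\end{theorem}

When $n=r^2$ the shape is a square, and the $\gamma$-positivity is a case of
Br\"and\'en's theorem on graded posets \cite{Bra}.

The remaining sections contain the proofs. Section~3 expands $F_N(u)$ in Schur
$P$-functions, whose link with $\gamma$-positivity goes back to Stembridge
\cite{Ste97}. Section~4 relates the coefficients of this expansion to bundles.
Section~5 combines the two results with operators on shifted shapes and proves
Theorems~\ref{thm-A} and~\ref{thm-B}. Section~6 proves Theorem~\ref{thm-rank}.

\section{A Littlewood-type identity for Schur $P$-functions}

In this section we find a sum of Schur $P$-functions that specializes to $F_N(u)$.
We write $u^{[N]}$ for the list of $N$ variables all equal to $u$. We need the
following facts from \cite[Sections III.2 and III.8]{Mac}.

\begin{itemize}
\item[(P1)] For a strict partition $\lambda$ with $r$ parts,
$$
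P_\lambda(z_1,\ldots,z_N)=\sum_{i_1,\ldots,i_r}\ \prod_{k=1}^r\Bigl(z_{i_k}^{\lambda_k}
\prod_{j\notin\{i_1,\ldots,i_k\}}\frac{z_{i_k}+z_j}{z_{i_k}-z_j}\Bigr),
$$
summed over sequences of distinct elements of $[N]$. These polynomials are
compatible with setting $z_N=0$, and those with $r\le N$ are linearly independent.
\item[(P2)] $Q_\lambda=2^{\ell(\lambda)}P_\lambda$ is the generating function of the
weakly increasing fillings of the shifted diagram by $1'<1<2'<2<\cdots$ in which no
primed letter repeats in a row and no unprimed letter repeats in a column. Both $i'$
and $i$ have weight $z_i$.
\item[(P3)] $\prod_{i,j}(1+z_i\xi_j)/(1-z_i\xi_j)=\sum_\lambda P_\lambda(z)Q_\lambda(\xi)$.
\end{itemize}

Let $\rho=\rho(z)$ be the power series without constant term determined by
$$
z=\frac{2\rho}{1+\rho^2},\qquad\text{and put}\qquad
\omega(z)=\sqrt{1-z^2}=\frac{1-\rho^2}{1+\rho^2}.
$$
Abbreviate $\rho_i=\rho(z_i)$ and $\omega_i=\omega(z_i)$. Define rational numbers
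$c_\lambda$, indexed by strict partitions, by expanding an antisymmetric power
series:
\begin{equation}\label{eq-c}
\prod_{i=1}^r\frac1{1-z_i}\prod_{1\le i<j\le r}\frac{\omega_j-\omega_i}{\omega_j+\omega_i}
=\sum_{\ell(\lambda)=r}c_\lambda\det\bigl(z_j^{\lambda_i-1}\bigr)_{i,j=1}^r .
\end{equation}
In particular $c_\varnothing=1$.

\begin{theorem}\label{thm-Littlewood}
For $N\ge0$, we have
\begin{equation}\label{eq-Littlewood}
\sum_\lambda c_\lambda P_\lambda(z_1,\ldots,z_N)
=\prod_{i=1}^N\frac1{1-z_i}\prod_{1\le i<j\le N}
\Bigl(\frac{1+\rho_i\rho_j}{1-\rho_i\rho_j}\Bigr)^2.
\end{equation}
Consequently, $\sum_\lambda c_\lambda P_\lambda(u^{[N]})=F_N(u)$.
\end{theorem}

\begin{proof}
We sum the left-hand side to a Pfaffian, in the manner of \cite{Nim,Ste90}. Since we
may set $z_N=0$, it is enough to treat even $N$. Let $\theta_1,\ldots,\theta_N$ be
the generators of an exterior algebra. For $I\subseteq[N]$, let $\theta_I$ be the
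product of the $\theta_i$, $i\in I$, in increasing order, and put
$$
\Pi_I(z)=\prod_{\substack{i,j\in I\\ i<j}}\frac{z_i-z_j}{z_i+z_j}.
$$
Schur's identity states that $\Pi_I(z)$ is the Pfaffian of the matrix
$((z_i-z_j)/(z_i+z_j))_{i,j\in I}$ when $|I|$ is even. Setting the last variable to
zero gives the odd case, and the two cases together read
\begin{equation}\label{eq-Schur}
\sum_I\Pi_I(z)\,\theta_I=\Bigl(1+\sum_i\theta_i\Bigr)
\exp\Bigl(\sum_{i<j}\frac{z_i-z_j}{z_i+z_j}\,\theta_i\theta_j\Bigr).
\end{equation}
By (P1) and the antisymmetry of $\Pi_{[N]}$,
$$
\Pi_{[N]}(z)P_\lambda(z)\,\theta_{[N]}
=\sum_{I=\{i_1<\cdots<i_r\}}\det\bigl(z_{i_j}^{\lambda_k}\bigr)\,
\Pi_{[N]\setminus I}(z)\,\theta_I\theta_{[N]\setminus I}.
$$
Put $q_i=z_i/(1-z_i)$. It follows from \eqref{eq-c} that
$\Pi_{[N]}(z)\sum_\lambda c_\lambda P_\lambda(z)$ is the coefficient of
$\theta_{[N]}$ in
$$
\Bigl(\sum_I\Pi_I(\omega_1^{-1},\ldots,\omega_N^{-1})\prod_{i\in I}q_i\cdot\theta_I\Bigr)
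\Bigl(\sum_J\Pi_J(z)\,\theta_J\Bigr).
$$
Apply \eqref{eq-Schur} to both factors. As $N$ is even, only the even part of
$(1+\sum_iq_i\theta_i)(1+\sum_i\theta_i)$ contributes. This part equals
$\exp(\sum_{i<j}(q_i-q_j)\theta_i\theta_j)$, because the exponent has square zero.
The required coefficient is therefore the Pfaffian of the matrix with entries
$$
A_{ij}=\frac{z_i-z_j}{z_i+z_j}+q_i-q_j+q_iq_j\frac{\omega_j-\omega_i}{\omega_j+\omega_i}.
$$
Since $\omega_j^2-\omega_i^2=z_i^2-z_j^2$ and
$(z_i+z_j)/(\omega_i+\omega_j)=(\rho_i+\rho_j)/(1-\rho_i\rho_j)$, we get
\begin{align*}
(1-z_i)(1-z_j)A_{ij}
&=\frac{z_i-z_j}{z_i+z_j}\Bigl(1+z_iz_j+z_iz_j
\Bigl(\frac{\rho_i+\rho_j}{1-\rho_i\rho_j}\Bigr)^2\Bigr)\\
&=\frac{z_i-z_j}{z_i+z_j}\Bigl(\frac{1+\rho_i\rho_j}{1-\rho_i\rho_j}\Bigr)^2
=\frac{\hat z_i-\hat z_j}{\hat z_i+\hat z_j},
\end{align*}
where $\hat z_i=\rho_i/(1-\rho_i^2)$. Schur's identity applies once more and
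evaluates the Pfaffian as $\Pi_{[N]}(\hat z)\prod_i(1-z_i)^{-1}$. Division by
$\Pi_{[N]}(z)$ gives \eqref{eq-Littlewood}. When all $z_i$ equal $u$, each factor
indexed by $i<j$ becomes $\omega(u)^{-2}=(1-u^2)^{-1}$, which proves the last
assertion.
\end{proof}

\section{The enumeration of bundles}

In this section we express the series
$$
w_\mu(\beta)=\sum_{\sh(\s)=\mu}\beta^{|\s|-|\mu|}\in\mathbb N[[\beta]]
$$
in terms of the numbers $c_\lambda$. We apply the Lindstr\"om--Gessel--Viennot lemma
\cite{GV,Ste90} twice, first to the paths $\W(s)$ and then to the paths $\HH(s)$.

For a strict partition $\alpha$ with $r$ parts, let $M_\alpha$ be the number of
$r$-tuples of words $\sigma^{(i)}\in\{\pm1\}^{2\alpha_i-1}$ with prescribed first
letters whose paths $\W$ are pairwise disjoint. Negating a word does not change its
path, so $M_\alpha$ does not depend on the prescribed letters.

\begin{lemma}\label{lem-M}
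With $S_i=\sqrt{1-4X_i}$, we have
$$
\sum_{\ell(\alpha)=r}M_\alpha\det\bigl(X_j^{\alpha_i-1}\bigr)
=\prod_{i=1}^r\frac1{1-4X_i}\prod_{i<j}\frac{S_j-S_i}{S_j+S_i}.
$$
\end{lemma}

\begin{proof}
Consider the directed graph on the points $(j,h)$ with $j\le0\le h$ and $j+h$ odd,
with edges $(j,h)\to(j+1,h\pm1)$, in which every edge leaving height $0$ is doubled.
Words of length $2a-1$ correspond bijectively to paths from $(1-2a,0)$ to the
vertical axis, and $2\binom{2a-1}{a+\nu}$ of them end at $(0,2\nu+1)$. Of two
disjoint paths, the one that starts further left passes above the starting point of
the other and stays above it. The Lindstr\"om--Gessel--Viennot lemma therefore
gives, after division by the $2^r$ choices of first letters,
$$
M_\alpha=\sum_{\nu_1>\cdots>\nu_r\ge0}\det\left(\binom{2\alpha_i-1}{\alpha_i+\nu_j}\right).
$$
Let $S=\sqrt{1-4X}$ and $R=(1-S)/(1+S)$. The classical formula
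$\sum_j\binom{2j+l}jX^j=S^{-1}(2/(1+S))^l$ with $l=2\nu+1$ yields
$$
\sum_{a\ge1}\binom{2a-1}{a+\nu}X^{a-1}=\frac{(1-R)R^\nu}{1-4X}.
$$
By the Cauchy--Binet formula, the sum in the lemma equals
$$
\prod_i\frac{1-R_i}{1-4X_i}\sum_{\nu_1>\cdots>\nu_r\ge0}\det\bigl(R_j^{\nu_i}\bigr)
=\prod_i\frac1{1-4X_i}\prod_{i<j}\frac{R_i-R_j}{1-R_iR_j}.
$$
Here we used the bialternant formula for Schur functions and Littlewood's identity
\cite[Section I.5, Example 4]{Mac}
\begin{equation}\label{eq-classical}
\sum_\lambda s_\lambda(x_1,x_2,\ldots)=\prod_i\frac1{1-x_i}\prod_{i<j}\frac1{1-x_ix_j}.
\end{equation}
Finally, $(R_i-R_j)/(1-R_iR_j)=(S_j-S_i)/(S_j+S_i)$.
\end{proof}

\begin{theorem}\label{thm-bundles}
For every strict partition $\mu$ with $r$ parts,
$$
w_\mu(\beta)=\sum_{\ell(\lambda)=r}c_\lambda
\det\Bigl([v^{\mu_j-1}](\beta+2v)^{\lambda_i-1}\Bigr)_{i,j=1}^r .
$$
\end{theorem}

\begin{proof}
The orders of the strands of a bundle form a strict partition $\alpha$. To build a
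bundle with orders $\alpha$, we first choose $\sigma_1$, $\epsilon$ and $\kappa$ for
each strand so that the paths $\HH$ are disjoint. The words $\sigma$ can then be
completed in $M_\alpha$ ways.

Sum the weight $\beta^{|s|-\hgt(s)}$ over $\sigma_1$ and $\kappa$, keeping
$\epsilon$ fixed. By \eqref{eq-excess}, the result is a product over the steps of
$\HH(s)$, with the following factors:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
&\epsilon_j=0&\epsilon_j=1\\\hline
j=1&1/(1-\beta)&2/(1-\beta^2)\\
j>1&\beta/(1-\beta^2)&1/(1-\beta^2)
\end{array}
$$
A step is the first of its path exactly when it starts at a point $(-a,a)$. So these
factors are weights on the edges of a single graph. As before, disjoint paths keep
their vertical order. If the endpoint $(0,h)$ is recorded by $v^{h-1}$, then the
paths from $(-a,a)$ have total weight
$$
\frac{1+z}{1-\beta^2}\,X^{a-1},\qquad\text{where}\quad
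z=\beta+2v,\quad X=\frac{v(\beta+v)}{1-\beta^2}.
$$
Define $z_i$ and $X_i$ from $v_i$ in this way. The Lindstr\"om--Gessel--Viennot lemma
and the Cauchy--Binet formula give
$$
\sum_{\ell(\mu)=r}w_\mu(\beta)\det\bigl(v_j^{\mu_i-1}\bigr)
=\prod_{i=1}^r\frac{1+z_i}{1-\beta^2}
\sum_{\ell(\alpha)=r}M_\alpha\det\bigl(X_j^{\alpha_i-1}\bigr).
$$
Now $1-4X_i=(1-z_i^2)/(1-\beta^2)$, so that $S_i=\omega(z_i)/\omega(\beta)$. By
Lemma~\ref{lem-M}, the right-hand side is the product in \eqref{eq-c} at
$z_i=\beta+2v_i$. The theorem follows on taking the coefficient of
$\prod_jv_j^{\mu_j-1}$.
\end{proof}

\section{Insertion operators on shifted shapes}

In this section we prove Theorems~\ref{thm-A} and~\ref{thm-B}. We work with formal,
possibly infinite, linear combinations of strict partitions. For $d\ge0$, let
$U_d\mu$ be obtained from $\mu$ by adding a cell on diagonal $d$ if this produces a
shifted diagram, and let $U_d\mu=0$ otherwise. Note that $U_d^2=0$. Such operators
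are a standard tool for shifted tableaux; see Fomin and Kirillov \cite{FK}. Put
$$
E(y)=(1+yU_0)(1+yU_1)(1+yU_2)\cdots,\qquad G=E(x)^{-1}E(y),
$$
where operators act from right to left. Throughout the section,
$$
\beta=x+y,\qquad u=y-x.
$$
Let $\w_r$ be the linear map that sends $\mu$ to $w_\mu(\beta)$ if $\ell(\mu)=r$ and
to $0$ otherwise, and let $\w=\sum_r\w_r$. In the vectors to which we apply these
maps, the coefficient of $\mu$ has degree $|\mu|$ in $x$ and $y$, so all sums
converge formally.

\subsection{The powers of $G$}

Both $G$ and $\w_r$ depend on $\beta$. The next lemma shows that these two
dependences cancel.

\begin{lemma}\label{lem-power}
For $N,r\ge0$, we have
$\w_r(G^N\varnothing)=\sum_{\ell(\lambda)=r}c_\lambda P_\lambda(u^{[N]})$. In
particular, $\w(G^N\varnothing)=F_N(u)$.
\end{lemma}

\begin{proof}
Identify $\mu$ with the exterior product $Y^{\mu_1}\wedge\cdots\wedge Y^{\mu_r}$ of
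power series in $Y$ without constant term. For a power series $f(Y)$, let
$\Lambda_f$ be the operator that multiplies every factor by $f$. The product
$(1+yU_1)(1+yU_2)\cdots$ increases each part by $0$ or $1$ in all ways that keep the
parts distinct, so it equals $\Lambda_{1+yY}$. Moreover $U_0\phi=\phi\wedge Y$. Thus
$G=\Lambda_{1+xY}^{-1}(1+uU_0)\Lambda_{1+yY}$, that is,
$$
G\phi=\Lambda_g\phi+\Lambda_g\phi\wedge(g-1),\qquad g=\frac{1+yY}{1+xY}.
$$
By induction on $N$,
\begin{equation}\label{eq-GN}
G^N\varnothing=\sum_{r\ge0}\ \sum_{N>n_1>\cdots>n_r\ge0}
g^{n_1}(g-1)\wedge\cdots\wedge g^{n_r}(g-1).
\end{equation}

First take $(x,y)=(-1,1)$, so that $g=(1+Y)/(1-Y)$. The operator $E(1)$ adds a set
of cells with at most one in each row. The operator
$E(-1)^{-1}=\cdots(1+U_1)(1+U_0)$ adds a set of cells with at most one in each
column. By (P2), the sum \eqref{eq-GN} is then
$\sum_\lambda Q_\lambda(1^{[N]})\,Y^{\lambda_1}\wedge\cdots\wedge Y^{\lambda_{\ell(\lambda)}}$.

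For general $x$ and $y$ we have
$$
g=\frac{1+uZ}{1-uZ},\qquad\text{where}\quad Z=\frac Y{2+\beta Y}.
$$
Substituting $uZ$ for $Y$ in every factor of the identity just obtained, we find that
\begin{equation}\label{eq-GZ}
G^N\varnothing=\sum_\lambda Q_\lambda(u^{[N]})\,
Z^{\lambda_1}\wedge\cdots\wedge Z^{\lambda_{\ell(\lambda)}}.
\end{equation}
Next,
$$
\sum_{l\ge1}z^{l-1}Z^l=\frac Y{2-(z-\beta)Y}
=\frac12\sum_{m\ge1}\Bigl(\frac{z-\beta}2\Bigr)^{m-1}Y^m,
$$
which implies
$$
\sum_{m\ge1}[Y^m]Z^l\cdot[v^{m-1}](\beta+2v)^{l'-1}=\tfrac12\delta_{l,l'}.
$$
Theorem~\ref{thm-bundles} and the Cauchy--Binet formula now give
$\w_r(Z^{\lambda_1}\wedge\cdots\wedge Z^{\lambda_r})=2^{-r}c_\lambda$. The first
assertion follows from \eqref{eq-GZ}, and the second from
Theorem~\ref{thm-Littlewood}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-A}}

From now on we set $x=ty$, so that $\beta=(1+t)y$ and $u=(1-t)y$. For a word
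$d=d_1\cdots d_m$, let $|d|=m$, let $\run(d)$ be its number of runs, and put
$U_d=U_{d_m}\cdots U_{d_1}$. The following lemma is an instance of Gessel's run
theorem \cite[Theorem 11]{GZh}. For its commutative form, also due to Gessel, see
\cite{SW}.

\begin{lemma}\label{lem-run}
The operator $\Gamma=(1-t)\bigl(E(x)-tE(y)\bigr)^{-1}$ satisfies
$$
\Gamma=\sum_d(xy)^{\run(d)}\beta^{|d|-2\run(d)}\,U_d,
$$
summed over the words all of whose runs have length at least two, including the
empty word. This holds for any operators indexed by a totally ordered alphabet.
\end{lemma}

\begin{proof}
We have $E(y)=\sum_my^mE_m$, where $E_m$ is the sum of $U_d$ over the strictly
decreasing words of length $m$. Hence
$$
\Gamma=\Bigl(1-\sum_{m\ge2}f_mE_m\Bigr)^{-1},\qquad f_m=(t+\cdots+t^{m-1})y^m.
$$
The coefficient of a word $d$ is a sum over the ways to cut $d$ into strictly
decreasing blocks, where a block of length $m$ has weight $f_m$ and $f_1=0$. The
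runs of $d$ are cut independently. A run of length $L$ contributes the coefficient
of $\zeta^L$ in
$$
\Bigl(1-\sum_{m\ge2}f_m\zeta^m\Bigr)^{-1}
=\Bigl(1-\frac{xy\zeta^2}{(1-x\zeta)(1-y\zeta)}\Bigr)^{-1}
=1+\frac{xy\zeta^2}{1-\beta\zeta},
$$
which is $0$ for $L=1$ and $xy\beta^{L-2}$ for $L\ge2$.
\end{proof}

\begin{lemma}\label{lem-main}
For $r\ge1$, we have
$$
(1-t)\sum_{m\ge0}t^m\sum_{\ell(\lambda)=r}c_\lambda P_\lambda(u^{[m+1]})
=\sum_{n\ge1}y^n\sum_{k=0}^{\lfloor(n-1)/2\rfloor}|\G_{n,k,r}|\,t^k(1+t)^{n-1-2k}.
$$
\end{lemma}

\begin{proof}
Write $\square$ for the partition $(1)$. Since
$E(y)\varnothing=\varnothing+y\,\square$, we have
\begin{align*}
(1-t)\sum_{m\ge0}t^mG^{m+1}\varnothing
&=\varnothing+(1-tG)^{-1}(G-1)\varnothing\\
&=\varnothing+\bigl(E(x)-tE(y)\bigr)^{-1}\bigl(E(y)-E(x)\bigr)\varnothing
=\varnothing+y\,\Gamma\square .
\end{align*}
Apply $\w_r$. By Lemma~\ref{lem-power}, the left-hand side becomes the left-hand
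side of the claim. The words $d$ in Lemma~\ref{lem-run} with $U_d\square\ne0$ are
exactly the words of admissible tableaux, and a tableau is determined by its word.
Thus $\w_r(y\,\Gamma\square)$ is a sum over pairs $(T,\s)$ with a common shape $\mu$
having $r$ parts. A pair in $\G_{n,k,r}$ satisfies $n\ge|\mu|\ge2k+1$ and contributes
\[
y\,(xy)^k\beta^{|\mu|-1-2k}\beta^{n-|\mu|}=y^nt^k(1+t)^{n-1-2k}.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-A}.}
With $u=(1-t)y$, formula \eqref{eq-gf-A} and Theorem~\ref{thm-Littlewood} give
$$
\sum_{n\ge1}I_n(t)y^n
=(1-t)\sum_{m\ge0}t^m\sum_{\lambda\ne\varnothing}c_\lambda P_\lambda(u^{[m+1]}).
$$
Sum Lemma~\ref{lem-main} over $r\ge1$ and compare the result with \eqref{eq-a}. \qed

\subsection{Proof of Theorem \ref{thm-B}}

We work in the tensor square of the previous space. Let $U_d$ act on the first
factor, and let $U_{d'}$ be the same operator acting on the second factor. Operators
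on different factors commute, so
$$
\mathbf E(y):=E(y)\otimes E(y)=(1+yU_0)(1+yU_{0'})(1+yU_1)(1+yU_{1'})\cdots.
$$
Hence Lemma~\ref{lem-run}, for the alphabet $0<0'<1<1'<\cdots$, applies to
$\Gamma_B=(1-t)(\mathbf E(x)-t\mathbf E(y))^{-1}$. By \eqref{eq-gf-B} and
Lemma~\ref{lem-power}, the series $\sum_nI_n^B(t)y^n$ is the image under
$\w\otimes\w$ of
\begin{align*}
(1-t)\sum_{m\ge0}t^m\,G^{m+1}\varnothing\otimes G^m\varnothing
&=\Gamma_B\,\mathbf E(x)\,(G\varnothing\otimes\varnothing)\\
&=\Gamma_B\bigl((\varnothing+y\,\square)\otimes(\varnothing+x\,\square)\bigr).
\end{align*}
The exchange of the two factors commutes with $\Gamma_B$ and preserves
$\w\otimes\w$. Therefore
$$
\sum_{n\ge0}I_n^B(t)y^n=(\w\otimes\w)\,\Gamma_B\bigl(\varnothing\otimes\varnothing
+\beta\,\square\otimes\varnothing+xy\,\square\otimes\square\bigr).
$$
The three terms correspond to the three placements of zeros in an admissible tableau
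of type $B$. In each case, Lemma~\ref{lem-run} shows that a triple in $\G^B_{n,k}$
contributes $(xy)^k\beta^{n-2k}=y^nt^k(1+t)^{n-2k}$, where $n\ge2k$. A comparison
with \eqref{eq-b} finishes the proof. \qed

\section{The refinement by Durfee squares}

In this section we prove Theorem~\ref{thm-rank}. Let
$$
L_r=\sum_{\rk(\lambda)=r}s_\lambda .
$$
Denote by $\widetilde f$ the image of a symmetric function $f$ under the
substitution $p_k\mapsto\sum_{i=1}^N(\rho_i^k-(-\rho_i)^k)$ of the power sums. We
regard $\widetilde f$ as a power series in $z_1,\ldots,z_N$. Our aim is to show that
$\widetilde L_r$ is the part of \eqref{eq-Littlewood} with $\ell(\lambda)=r$, and
that it agrees with $L_r$ at equal variables. We begin with the second statement.
The operators in its proof are a special case of Kerov's operators; see \cite{Oko}.

\begin{lemma}\label{lem-equal}
For $N,r\ge0$, we have $\widetilde L_r(u^{[N]})=L_r(u^{[N]})$.
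\end{lemma}

\begin{proof}
The derivations
$$
D=\sum_{k\ge1}kp_{k+1}\frac{\partial}{\partial p_k},\qquad
D^*=\sum_{k\ge1}(k+1)p_k\frac{\partial}{\partial p_{k+1}}
$$
are adjoint for the Hall scalar product. On symmetric polynomials $D$ acts as
$\sum_ix_i^2\,\partial/\partial x_i$. The bialternant formula then shows that
$Ds_\lambda$ is the sum of $(j-i)s_{\lambda\cup(i,j)}$ over the addable cells $(i,j)$
of the Young diagram of $\lambda$. Hence $D^*$ removes a cell $(i,j)$ with the same
coefficient $j-i$.

A cell whose addition or removal changes the rank has $j-i=0$. So $DL_r$ and
$D^*L_r$ involve only partitions $\lambda$ of rank $r$. The coefficient of
$s_\lambda$ is the sum of $j-i$ over the removable cells of $\lambda$ in the first
case, and over its addable cells in the second. If the removable cells are
$(i_1,j_1),\ldots,(i_m,j_m)$ from top to bottom, then the addable cells are
$(i_{l-1}+1,j_l+1)$ for $1\le l\le m+1$, where $i_0=j_{m+1}=0$. The two sums agree,
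and thus $DL_r=D^*L_r$.

Let $\varphi(a,b)$ be the image of $L_r$ under $p_k\mapsto N(a^k-b^k)$. This
substitution turns $D$ into $a^2\partial_a+b^2\partial_b$ and $D^*$ into
$\partial_a+\partial_b$. Hence $(1-a^2)\partial_a\varphi+(1-b^2)\partial_b\varphi=0$,
which means that $\varphi(\tanh A,\tanh B)$ depends only on $A-B$. If
$\tanh A=\rho(u)$, then $\tanh2A=u$. We conclude that
$\varphi(\rho(u),-\rho(u))=\varphi(u,0)$, which is the claim.
\end{proof}

Our substitution sends the generating series of both the complete and the elementary
symmetric functions to
$$
h(\xi)=\prod_{i=1}^N\frac{1+\rho_i\xi}{1-\rho_i\xi}.
$$
In Frobenius notation, the generating series of hooks and Giambelli's formula
\cite[Section I.3, Examples 9 and 14]{Mac} give
\begin{equation}\label{eq-K}
K(\xi,\eta):=\frac{h(\xi)h(\eta)-1}{\xi+\eta}
=\sum_{a,b\ge0}\widetilde s_{(a|b)}\,\xi^a\eta^b,\qquad
s_{(a_1,\ldots,a_r|b_1,\ldots,b_r)}=\det\bigl(s_{(a_i|b_j)}\bigr).
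\end{equation}

\begin{lemma}\label{lem-length}
The series $\widetilde L_r$ is a possibly infinite linear combination of the
$P_\lambda(z)$ with $\ell(\lambda)\le r$, with coefficients independent of $N$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $\chi(j)$ be $1$,
$\frac12$ or $0$ according as $j>0$, $j=0$ or $j<0$. On a circle about the origin of
radius greater than one, put
$$
\int_\zeta f=\frac1{2\pi\mathrm i}\oint f(\zeta)\,\frac{\zeta+1}{2(\zeta-1)}\,
\frac{d\zeta}\zeta,\qquad\text{so that}\qquad\int_\zeta\zeta^j=\chi(j).
$$
Let $m=\lfloor r/2\rfloor$. Form two lists of length $r$,
$$
\xi=(\zeta_1,\zeta_1^{-1},\ldots,\zeta_m,\zeta_m^{-1}),\qquad
\eta=(\tau_1,\tau_1^{-1},\ldots,\tau_m,\tau_m^{-1}),
$$
with an entry $1$ appended to each list when $r$ is odd. Integrating coefficientwise
in $z$ over $|\zeta_i|=3$ and $|\tau_i|=2$, define
$$
J=\int_{\tau_1}\!\cdots\int_{\tau_m}\int_{\zeta_1}\!\cdots\int_{\zeta_m}
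\det\Bigl(\frac{h(\xi_i)h(\eta_j)}{\xi_i+\eta_j}\Bigr)_{i,j=1}^r .
$$
The integrand depends on $z$ only through $\prod_ih(\xi_i)h(\eta_i)$. This is a
product of $r$ factors of the form
$$
h(\zeta)h(\zeta^{-1})=\prod_{i=1}^N
\frac{1+z_i(\zeta+\zeta^{-1})/2}{1-z_i(\zeta+\zeta^{-1})/2}.
$$
By (P3), $J$ is a combination of the $P_\lambda(z)$ with $\ell(\lambda)\le r$. It
therefore suffices to prove that
\begin{equation}\label{eq-J}
J=(m!)^2\,\widetilde L_r+\sum_{r'<r}C_{r'}\widetilde L_{r'}
\end{equation}
for some numbers $C_{r'}$ independent of $N$.

Write each entry of the determinant as $K(\xi_i,\eta_j)+1/(\xi_i+\eta_j)$ and
expand. Up to sign, each term is a minor of $(K(\xi_i,\eta_j))$, of some size $r'$,
times the product of $1/(\xi_i+\eta_j)$ along a matching of the other rows with the
other columns. By \eqref{eq-K} and the Cauchy--Binet formula, the minor is
$$
\sum\widetilde s_{(a_1,\ldots,a_{r'}|b_1,\ldots,b_{r'})}
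\det(\xi_i^{a_k})\det(\eta_j^{b_k}),
$$
summed over all partitions of rank $r'$. Fix the matching, and replace the minor by
a monomial in its variables. We claim that the integral depends only on the relative
order of the exponents of the $\xi$'s and on the relative order of the exponents of
the $\eta$'s.

First integrate over one variable $\zeta=\zeta_i$. If both $\zeta$ and $\zeta^{-1}$
belong to the minor, with exponents $a$ and $a'$, the result is $\chi(a-a')$. If
$\zeta$ is matched, the function being integrated is holomorphic for $|\zeta|\ge3$
and vanishes at infinity, so the result is $0$. If $\zeta$ has exponent $a$ and
$\zeta^{-1}$ is matched with $\eta_j$, the result is $f_a(\eta_j)$, where
$$
f_a(\eta)=\int_\zeta\frac{\zeta^a}{\zeta^{-1}+\eta}
=\sum_{l\ge0}(-1)^l\chi(a-l)\,\eta^{-l-1}.
$$
An appended entry $\xi_r=1$ contributes either $1$ or $f_*(\eta_j)$, where
$f_*(\eta)=1/(1+\eta)$.

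Each $\eta_j$ now carries exactly one of the functions $\eta^b$, $f_a$, $f_*$, and
$f_*$ occurs at most once. We use repeatedly that
\begin{equation}\label{eq-half}
\sum_{l\ge0}(-1)^l\chi(a-l)=\tfrac12\qquad(a\ge0).
\end{equation}
At an appended entry $\eta_r=1$, the three functions take the values
$1,\frac12,\frac12$. For a pair $(\tau,\tau^{-1})$ carrying $f$ and $g$, the integral
$\int_\tau f(\tau)g(\tau^{-1})$ is given by
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
f\,\backslash\,g&\eta^{b'}&f_{a'}&f_*\\\hline
\eta^b&\chi(b-b')&\frac12&\frac12\\
f_a&0&\frac14\chi(a-a')&0\\
f_*&0&\frac14&
\end{array}
$$
In the zero entries only negative powers of $\tau$ occur, and the other constant
entries follow directly from \eqref{eq-half}. The central entry equals
$$
\sum_{l'\ge0}(-1)^{l'}\chi(a'-l')\sum_{l\ge0}(-1)^l\chi(a-l)\chi(l'-l).
$$
By \eqref{eq-half}, the inner sum is $\frac12$ for $l'\ne a$ and
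$\frac12-\frac14(-1)^a$ for $l'=a$. The total is
$\frac14-\frac14\chi(a'-a)=\frac14\chi(a-a')$, as stated. This proves the claim.

Consequently, within one term, all partitions of rank $r'$ receive the same
coefficient, and the term integrates to a multiple of $\widetilde L_{r'}$. For
$r'=r$ and $a_1>\cdots>a_r$, the integral of $\det(\xi_i^{a_k})$ is the sum of the
signs of the permutations $\pi\in\mathfrak S_r$ with $\pi_{2i-1}<\pi_{2i}$ for all
$i\le m$. This sum is $m!$ times the Pfaffian of order $2\lceil r/2\rceil$ with all
entries above the diagonal equal to $1$, so it equals $m!$. The same holds for
$\det(\eta_j^{b_k})$, and \eqref{eq-J} follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-rank}.}
The product $K(\xi,\eta)\prod_{i=1}^N(1-\rho_i\xi)(1-\rho_i\eta)$ is a polynomial of
degree less than $N$ in $\xi$. Hence the matrix $(\widetilde s_{(a|b)})_{a,b\ge0}$
has rank at most $N$, and \eqref{eq-K} gives $\widetilde L_r=0$ for $N=r-1$. By the
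linear independence in (P1), the expansion in Lemma~\ref{lem-length} involves only
partitions with exactly $r$ parts.

On the other hand, \eqref{eq-classical} can be written as
$$
\sum_{r\ge0}L_r=\exp\Bigl(\sum_{k\text{ odd}}\frac{p_k}k+\sum_{k\ge1}\frac{p_k^2}{2k}\Bigr).
$$
Since $(1+\rho_i^2)/(1-\rho_i)^2=1/(1-z_i)$, Theorem~\ref{thm-Littlewood} gives
$$
\sum_{r\ge0}\widetilde L_r
=\prod_i\frac{1+\rho_i}{1-\rho_i}\prod_{i,j}\frac{1+\rho_i\rho_j}{1-\rho_i\rho_j}
=\sum_\lambda c_\lambda P_\lambda(z)
$$
for every $N$. We separate the terms by the number of parts and apply
Lemma~\ref{lem-equal} to obtain
\begin{equation}\label{eq-rank-length}
L_r(u^{[N]})=\widetilde L_r(u^{[N]})=\sum_{\ell(\lambda)=r}c_\lambda P_\lambda(u^{[N]}).
\end{equation}

The Robinson--Schensted correspondence is a descent-preserving bijection from the
involutions of shape $\lambda\vdash n$ to the standard Young tableaux of that shape.
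The descent polynomial of these tableaux is
$(1-t)^{n+1}\sum_{m\ge0}s_\lambda(1^{[m+1]})t^m$; see
\cite[Proposition 7.19.12 and Lemma 7.23.1]{Sta}. With $u=(1-t)y$, it follows that
$$
\sum_{n\ge1}y^n\sum_{\substack{\pi\in\I_n\\ \rk(\pi)=r}}t^{\des(\pi)}
=(1-t)\sum_{m\ge0}t^mL_r(u^{[m+1]}).
$$
The theorem now follows from \eqref{eq-rank-length} and Lemma~\ref{lem-main}. \qed

\end{document}
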